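\documentclass[11pt,a4paper]{article}
\usepackage{amsthm, amssymb, amsmath, a4wide}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\title{Why does the last key form determine the {\em sign}\\ of a valuation on $\cc[x,y]$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Mondal decides, by inspecting the {\em last key form}, whether a divisorial valuation centered at infinity is negative or non-positive on $\cc[x,y]\setminus\cc$. We give a short proof of the full theorem from the definition of key forms alone. It consists of expanding polynomials in a basis of monomials in the key forms, a dimension count, and one application of the binomial theorem. No compactification, intersection theory or Puiseux expansion is needed. As by-products we get a degree bound for a polynomial of positive valuation when one exists, and an example showing that the criterion for negativity fails in characteristic $3$.
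\end{abstract}

\section{Introduction}

\begin{notation}
We write $R := \cc[x,y]$ and $A := \cc[x,x^{-1},y]$, and $\deg_y$ denotes the degree in $y$. A {\em polynomial} is an element of $R$. A {\em semidegree} $\delta$ is the negative of a divisorial discrete valuation on $\cc(x,y)$ centered at infinity. We call $\delta$ {\em positive} (resp.\ {\em non-negative}) if $\delta(f) > 0$ (resp.\ $\delta(f) \geq 0$) for all $f \in R \setminus \cc$.
\end{notation}

A semidegree can be positive on $x$ and $y$ and still be negative on some polynomial, because the leading terms of a sum may cancel. The basic cancellations are recorded by a finite sequence of {\em key forms} (Definition \ref{key-defn}). These belong to $A$ but not always to $R$, so it is not obvious what their values say about polynomials.

\begin{example}[cf.\ {\cite[Example 1.2]{sign}}] \label{running-example}
For a rational number $t$ with $-1 < t < 3/2$, put
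\[
\delta^{(t)}(f) := q \deg_x f\bigl(x,\ x^{5/2} + x^{-1} + \xi x^{t - 5/2}\bigr),
\]
where $\xi$ is an indeterminate and $q$ is the least common denominator of $1/2$ and $t$. The key forms are
\[
x,\qquad y,\qquad y^2 - x^5,\qquad g := y^2 - x^5 - 2x^{-1}y,
\]
with values $q$, $5q/2$, $3q/2$, $qt$. If $t<0$, then $g$ has negative value but is not a polynomial, whereas the polynomial $xg$ has positive value. Theorem \ref{main-thm} says that some other polynomial does have negative value. For $t = 0$ it says that no non-constant polynomial attains the value $\delta^{(0)}(g) = 0$.
\end{example}

The existing arguments for statements of this kind pass through surfaces containing $\cc^2$, or through the tree of valuations at infinity. This suggests the following question.

\begin{question}
Can one get from key forms to polynomials by linear algebra inside $A$?
\end{question}

We show that one can, and obtain a new proof of the main theorem of \cite{sign}. Key forms are defined when $\delta(x) > 0$, which can always be arranged by exchanging $x$ and $y$. We assume this from now on.

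\begin{thm}[Mondal {\cite[Theorem 1.4]{sign}}] \label{main-thm}
Let $\delta$ be a semidegree with key forms $g_0, \ldots, g_{n+1}$.
\begin{enumerate}
\item \label{non-negative-assertion} $\delta$ is non-negative iff $\delta(g_{n+1}) \geq 0$.
\item \label{positive-assertion} $\delta$ is positive iff one of the following holds:
\begin{enumerate}
\item[(a)] $\delta(g_{n+1}) > 0$;
\item[(b)] $\delta(g_{n+1}) = 0$ and some $g_k$ is not a polynomial;
\item[(b$'$)] $\delta(g_{n+1}) = 0$ and $g_{n+1}$ is not a polynomial.
\end{enumerate}
\end{enumerate}
Conditions (b) and (b$'$) are equivalent.
\end{thm}

The delicate case is $\delta(g_{n+1}) = 0$. It follows from the next result, which holds whatever the sign of $\delta(g_{n+1})$. This is a form of Mondal's polynomiality criterion \cite[Proposition 4.2]{contractibility}, and we prove it from scratch as well.

\begin{thm} \label{polynomial-thm}
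In the situation of Theorem \ref{main-thm}, the following are equivalent:
\begin{enumerate}
\item \label{all-polynomial} all of $g_0, \ldots, g_{n+1}$ are polynomials;
\item \label{last-polynomial} $g_{n+1}$ is a polynomial;
\item \label{extremal-polynomial} some $f \in R \setminus \cc$ satisfies $\delta(f) = \dfrac{\delta(g_{n+1})}{\deg_y g_{n+1}} \deg_y f$.
\end{enumerate}
\end{thm}

\begin{rem}[Earlier proofs]
The proof in \cite{sign} uses the intersection matrix of a normal compactification of $\cc^2$ with two curves at infinity, Grauert's contraction criterion, and the cone of curves. It imports the polynomiality criterion, whose proof is the technical core of \cite{contractibility} (see also \cite{algebraicity}). Xie \cite{xie} extends Assertion \ref{non-negative-assertion}, stated in terms of skewness, to finite sets of valuations by means of potential theory on the valuative tree. Galindo and Monserrat \cite{gm} characterize non-positive and negative valuations through the geometry of the associated blow-ups of the projective plane, and \cite{gmm} does so for Hirzebruch surfaces. None of these results is used below. We do not revisit the results of \cite{sign} on skewness and on semigroups of values.
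\end{rem}

\begin{rem}[Sources of the ideas]
The expansions of Section \ref{monomial-section} and their basic properties go back to MacLane \cite{maclane}; see also \cite[Chapter 2]{fj}. The idea of following negative powers of $x$ through the truncations of $\delta$ is Mondal's \cite{contractibility}. Recovering a $k$-th root from the second term of a binomial expansion is the principle behind the approximate roots of Abhyankar and Moh \cite{am}. The contribution of this note is to replace the geometry by a count of standard monomials, and to reduce the polynomiality criterion to the computation of a single coefficient.
\end{rem}

\section{Preliminaries}

\subsection{Semidegrees and key forms}

A semidegree $\delta$ vanishes on $\cc^*$ and satisfies
\[
\delta(fh) = \delta(f) + \delta(h), \qquad \delta(f+h) \leq \max\{\delta(f), \delta(h)\},
\]
where $\delta(0) := -\infty$. Apart from these properties and $\delta(x) > 0$, we use only the following definition.

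\begin{defn}[{\cite[Definition 2.4]{sign}}] \label{key-defn}
Elements $g_0 = x$, $g_1 = y$, $g_2, \ldots, g_{n+1}$ of $A$, with values $\omega_j := \delta(g_j)$, are the {\em key forms} of $\delta$ if they satisfy the following conditions.
\begin{enumerate}
\item[(K1)] For $1 \leq j \leq n$,
\[
g_{j+1} = g_j^{\alpha_j} - \theta_j M_j, \qquad M_j := x^{\beta_{j,0}} g_1^{\beta_{j,1}} \cdots g_{j-1}^{\beta_{j,j-1}}.
\]
Here $\theta_j \in \cc^*$, $\alpha_j$ is the least positive integer with $\alpha_j\omega_j \in \zz\omega_0 + \cdots + \zz\omega_{j-1}$, and the $\beta_{j,i}$ are integers with $0 \leq \beta_{j,i} < \alpha_i$ for $i \geq 1$. The exponent $\beta_{j,0}$ may be negative.
\item[(K2)] For $1 \leq j \leq n$, we have $\omega_{j+1} < \alpha_j\omega_j = \delta(M_j)$.
\item[(K3)] Every non-zero $f \in A$ is a $\cc$-linear combination of products $x^a g_1^{e_1} \cdots g_{n+1}^{e_{n+1}}$ (with $a \in \zz$ and $e_i \geq 0$) on each of which $\delta$ is at most $\delta(f)$.
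\end{enumerate}
\end{defn}

Condition (K3) is equivalent to the formulation in \cite{sign}, that $\delta(f)$ is the least weighted degree of an expression of $f$ in $x^{\pm 1}, g_1, \ldots, g_{n+1}$. Indeed, no such expression has weighted degree below $\delta(f)$. The existence and uniqueness of key forms, which the statement of Theorem \ref{main-thm} presupposes, is part of MacLane's theory (see \cite[Theorem 2.29]{fj} and \cite[Section 2.1]{sign}).

\begin{notation}
Set $d_j := \alpha_1 \cdots \alpha_{j-1}$ (so $d_1 = 1$) and $s_j := \omega_j/d_j$, for $1 \leq j \leq n+1$.
\end{notation}

Since $\sum_{i=1}^{j-1} (\alpha_i - 1)d_i = d_j - 1$, induction on $j$ using (K1) shows that $g_j$ is monic in $y$ of degree $d_j$, and that $\deg_y M_j < d_j$ for $j \leq n$. By (K2),
\begin{align}
s_1 > s_2 > \cdots > s_{n+1}. \label{slopes}
\end{align}

\subsection{Standard monomials} \label{monomial-section}

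\begin{defn}
Let $1 \leq j \leq n+1$. A {\em monomial of level $j$} is an expression
\[
u = x^a g_1^{e_1} \cdots g_j^{e_j}, \qquad a \in \zz,\ e_i \geq 0.
\]
Its {\em weight} is $\delta(u) = a\omega_0 + \sum_i e_i\omega_i$. It is {\em $j$-standard} if $e_i < \alpha_i$ for $1 \leq i < j$.
\end{defn}

Each integer $m \geq 0$ can be written in exactly one way as $\sum_{i=1}^j e_i d_i$ with $e_j \geq 0$ and $0 \leq e_i < \alpha_i$ for $i < j$. The corresponding product $G_{j,m} := g_1^{e_1} \cdots g_j^{e_j}$ is monic in $y$ of degree $m$. Hence the $G_{j,m}$, $m \geq 0$, form a basis of $A$ over $\cc[x,x^{-1}]$, and the $j$-standard monomials $x^aG_{j,m}$ form a basis of $A$ over $\cc$. We call the expression of $f$ in the latter basis its {\em $j$-expansion}, and for $f \neq 0$ we put
\[
\delta_j(f) := \text{the largest weight of a monomial in the $j$-expansion of $f$}.
\]
If $g_1, \ldots, g_j \in R$, then the $G_{j,m}$ also form a basis of $R$ over $\cc[x]$. Therefore:
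\begin{align}
\text{if } g_1, \ldots, g_j, f \in R, \text{ then no negative power of $x$ occurs in the $j$-expansion of $f$.} \label{no-poles}
\end{align}

\begin{lemma} \label{expansion-lemma}
Let $u$ be a monomial of level $j$. Every monomial in the $j$-expansion of $u$ either has smaller weight than $u$, or has the same weight and the same exponent of $g_j$ as $u$. Consequently $\delta_{n+1} = \delta$ on $A \setminus \{0\}$.
\end{lemma}

\begin{proof}
We use induction on $(\deg_y u, e_1, \ldots, e_j)$ in the lexicographic order. There is nothing to prove if $u$ is $j$-standard. Otherwise $u = g_i^{\alpha_i}v$ for some $i$ with $1 \leq i < j$ and some monomial $v$ of level $j$, and (K1) gives
\[
u = \theta_i M_i v + g_{i+1}v.
\]
Compared with $u$, the monomial $M_iv$ has the same weight, the same exponent of $g_j$, and smaller degree in $y$. The monomial $g_{i+1}v$ has smaller weight, the same degree in $y$, the same $e_1, \ldots, e_{i-1}$, and smaller $e_i$. The inductive hypothesis applies to both, which proves the first claim. That claim and (K3) give $\delta_{n+1} \leq \delta$. The reverse inequality holds because $\delta$ of a sum is at most the largest value of its terms.
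\end{proof}

\begin{lemma} \label{bound-lemma}
For every $f \in R \setminus \cc$ we have $\delta_j(f) \geq s_j \deg_y f$. If equality holds, then $\deg_y f = kd_j$ for some integer $k \geq 1$, and the $j$-expansion of $f$ consists of a non-zero constant times $g_j^k$ and of terms in which the exponent of $g_j$ is less than $k$.
\end{lemma}

\begin{proof}
Let $m := \deg_y f$, let $c \in \cc[x]$ be the coefficient of $y^m$ in $f$, and write $G_{j,m} = g_1^{e_1} \cdots g_j^{e_j}$. The $j$-expansion of $f$ consists of $c\,G_{j,m}$ and of terms of degree less than $m$ in $y$. Since $\omega_0 > 0$, the inequalities \eqref{slopes} give
\[
\delta_j(f) \ \geq\ \omega_0 \deg c + \sum_{i=1}^j e_id_is_i \ \geq\ s_j \sum_{i=1}^j e_id_i \ =\ s_jm.
\]
Equality forces $c$ to be constant and $e_1 = \cdots = e_{j-1} = 0$. The second claim follows with $k := e_j$, which is positive because $f \notin \cc$.
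\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{polynomial-thm}]
Clearly \ref{all-polynomial} implies \ref{last-polynomial}, and \ref{last-polynomial} implies \ref{extremal-polynomial} with $f = g_{n+1}$. As $\delta = \delta_{n+1}$, it remains to prove the following for $1 \leq j \leq n+1$:
\begin{center}
if $f \in R \setminus \cc$ and $\delta_j(f) = s_j \deg_y f$, then $g_1, \ldots, g_j \in R$.
\end{center}
This is trivial for $j = 1$. Assume it for some $j \leq n$, and let $f \in R \setminus \cc$ satisfy $\delta_{j+1}(f) = s_{j+1}\deg_y f$. By Lemma \ref{bound-lemma}, we have $\deg_y f = kd_{j+1}$ with $k \geq 1$, so $\delta_{j+1}(f) = k\omega_{j+1}$. After scaling $f$, the same lemma shows that $f - g_{j+1}^k$ is a linear combination of monomials $ug_{j+1}^e$, where
\[
u \text{ has level } j, \qquad e < k, \qquad \delta(u) + e\omega_{j+1} \leq k\omega_{j+1}.
\]
Substitute $g_{j+1} = g_j^{\alpha_j} - \theta_jM_j$. By (K2), each $ug_{j+1}^e$ becomes a combination of monomials of level $j$ and of weight
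\[
\delta(u) + e\alpha_j\omega_j \ \leq\ (k-e)\omega_{j+1} + e\alpha_j\omega_j \ <\ k\alpha_j\omega_j.
\]
Hence, with $T_i := M_j^i\, g_j^{(k-i)\alpha_j}$,
\[
f = \sum_{i=0}^k \binom{k}{i}(-\theta_j)^i\, T_i + \bigl(\text{terms of level $j$ and of weight} < k\alpha_j\omega_j\bigr).
\]
All the $T_i$ have weight $k\alpha_j\omega_j$, their exponents of $g_j$ are distinct, and $T_1$ is $j$-standard. By Lemma \ref{expansion-lemma}, no other term on the right contributes to the coefficient of $T_1$ in the $j$-expansion of $f$. That coefficient is therefore
\begin{align}
-k\theta_j \neq 0. \label{coefficient}
\end{align}
The same lemma shows that no monomial of larger weight occurs, so $\delta_j(f) = k\alpha_j\omega_j = s_j\deg_y f$. By the inductive hypothesis, $g_1, \ldots, g_j \in R$. Since $T_1$ occurs in the $j$-expansion of $f$, \eqref{no-poles} now shows that its exponent of $x$, which is $\beta_{j,0}$, is non-negative. Thus $M_j \in R$, and so $g_{j+1} \in R$.
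\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Conditions (b) and (b$'$) are equivalent by Theorem \ref{polynomial-thm}. Write $g := g_{n+1}$. Lemmas \ref{expansion-lemma} and \ref{bound-lemma} give
\begin{align}
\delta(f) \geq \frac{\delta(g)}{\deg_y g}\,\deg_y f \qquad \text{for all } f \in R \setminus \cc. \label{bound}
\end{align}

\medskip\noindent
{\bf Case 1: $\delta(g) > 0$.} If $\deg_y f > 0$, then $\delta(f) > 0$ by \eqref{bound}. If $f \in \cc[x] \setminus \cc$, then $\delta(f) = \omega_0\deg f > 0$. So $\delta$ is positive.

\medskip\noindent
{\bf Case 2: $\delta(g) = 0$.} By \eqref{bound}, $\delta$ is non-negative. By Theorem \ref{polynomial-thm}, it vanishes on some non-constant polynomial iff $g \in R$. So $\delta$ is positive iff (b$'$) holds.

\medskip\noindent
{\bf Case 3: $\delta(g) < 0$.} We construct a polynomial of negative value. Let $B$ be the set of $(n+1)$-standard monomials in which $x$ has negative exponent, and let $W$ be its linear span over $\cc$. Then
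\begin{align}
A = R + W. \label{splitting}
\end{align}
Indeed, let $h \in A$ have degree $m$ in $y$, and write its coefficient of $y^m$ as $c_+ + c_-$ with $c_+ \in \cc[x]$ and $c_- \in x^{-1}\cc[x^{-1}]$. Then $h - c_+y^m - c_-G_{n+1,m}$ has smaller degree in $y$, and \eqref{splitting} follows by induction.

An element $x^ag_1^{e_1} \cdots g_n^{e_n}g^e$ of $B$ has $a < 0$, $e \geq 0$, and $e_1, \ldots, e_n$ bounded. Since $\delta(x) > 0 > \delta(g)$, only finitely many elements of $B$, say $\ell$, have non-negative weight. Using \eqref{splitting}, write
\[
g^k = f_k + w_k, \qquad f_k \in R,\quad w_k \in W, \qquad 1 \leq k \leq \ell + 1.
\]
There are $c_1, \ldots, c_{\ell+1} \in \cc$, not all zero, such that none of those $\ell$ monomials occurs in $\sum_k c_kw_k$. Consider the polynomial
\[
f := \sum_k c_kf_k = \sum_k c_kg^k - \sum_k c_kw_k.
\]
It is non-zero, since the $g^k$ are distinct $(n+1)$-standard monomials outside $B$. Every monomial on the right has negative weight. Hence $\delta(f) < 0$, and in particular $f \notin \cc$.

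\medskip
The three cases together prove Assertions \ref{non-negative-assertion} and \ref{positive-assertion}.
\end{proof}

\begin{example}[A degree bound]
The proof of \eqref{splitting} never raises the degree in $y$, so the polynomial found in Case 3 satisfies $\deg_y f \leq (\ell+1)\deg_y g_{n+1}$. Take $t = -\epsilon < 0$ in Example \ref{running-example}. There $\alpha_1 = 2$ and $\alpha_2 = 1$. The elements of $B$ of non-negative weight are the $x^{-1}yg^e$ with $e\epsilon \leq 3/2$ and the $x^{-2}yg^e$ with $e\epsilon \leq 1/2$. Thus $\ell \leq 2/\epsilon + 2$, and $\delta^{(-\epsilon)}$ is negative on some polynomial of degree at most $4/\epsilon + 6$ in $y$.
\end{example}

\begin{example}[Assertion \ref{positive-assertion} needs characteristic zero]
The characteristic of $\cc$ was used only in \eqref{coefficient}. Assertion \ref{non-negative-assertion} of Theorem \ref{main-thm} therefore holds over any field, for every semidegree with key forms as in Definition \ref{key-defn}. Assertion \ref{positive-assertion} does not. Over an algebraically closed field of characteristic $3$, the semidegree $\delta^{(0)}$ of Example \ref{running-example} has the same key forms as over $\cc$, with values $2, 5, 3, 0$. The last one, $g = y^2 - x^5 + x^{-1}y$, is not a polynomial. However,
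\[
y^6 - x^{15} + x^2y - x \ =\ g^3 - x^{-3}yg - x^{-5}y + x^{-4}g,
\]
and the terms on the right have weights $0, -1, -5, -8$. So $\delta^{(0)}$ vanishes on a non-constant polynomial.
\end{example}

\begin{thebibliography}{GMM20}

\bibitem[AM73]{am}
S.~S. Abhyankar and T.~T. Moh, {\em Newton--Puiseux expansion and generalized Tschirnhausen transformation I, II}, J. Reine Angew. Math. 260 (1973), 47--83, and 261 (1973), 29--54.

\bibitem[FJ04]{fj}
C.~Favre and M.~Jonsson, {\em The valuative tree}, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem[GM14]{gm}
C.~Galindo and F.~Monserrat, {\em The cone of curves and the Cox ring of rational surfaces given by divisorial valuations}, arXiv:1402.4257.

\bibitem[GMM20]{gmm}
C.~Galindo, F.~Monserrat and C.-J. Moreno-\'Avila, {\em Non-positive and negative at infinity divisorial valuations of Hirzebruch surfaces}, Rev. Mat. Complut. 33 (2020), 349--372.

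\bibitem[Mac36]{maclane}
S.~MacLane, {\em A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. 40 (1936), 363--395.

\bibitem[Mon13a]{contractibility}
P.~Mondal, {\em An effective criterion for algebraic contractibility of rational curves}, arXiv:1301.0126.

\bibitem[Mon13b]{sign}
P.~Mondal, {\em How to determine the sign of a valuation on $\cc[x,y]$?}, arXiv:1301.3172 (numbering as in the version of January 2013).

\bibitem[Mon15]{algebraicity}
P.~Mondal, {\em Algebraicity of normal analytic compactifications of $\cc^2$ with one irreducible curve at infinity}, arXiv:1510.00998.

\bibitem[Xie14]{xie}
J.~Xie, {\em Intersection of valuation rings in $k[x,y]$}, arXiv:1403.6052.

\end{thebibliography}

\end{document}
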